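\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\di}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{Span}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Corner Determinant for the Zeros of\\ Average Characteristic Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

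\begin{abstract}
Hardy proved that the particles of a Biorthogonal Ensemble and the zeros of its average characteristic polynomial almost surely have the same asymptotic moments, under a growth condition on the recurrence coefficients. We give a short proof of this theorem. The difference between a power sum of the particles and that of the zeros has a determinant as its moment generating series. Up to any given order, the matrix involved is block triangular with a large identity block, so only a small corner remains, and Hadamard's inequality bounds it. The argument uses no correlation functions, variance formula or cumulants. It also yields the almost sure rate $N^{-1+\delta}$ for every $\delta>0$.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

Write $\N=\{0,1,2,\ldots\}$. For each $N\geq1$, let $\mu_N$ be a Borel measure on $\R$, set $\langle f,g\rangle=\int fg\,\di\mu_N$, and let $P_{k,N}$ and $Q_{k,N}$, $0\leq k<N$, be functions in $L^2(\mu_N)$ with $\langle P_{k,N},Q_{m,N}\rangle=\delta_{km}$. Real random variables $x_1,\ldots,x_N$ form the associated Biorthogonal Ensemble \cite{Bo} when their joint law is
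\begin{equation}\label{law}
\frac1{N!}\det\Big[P_{k-1,N}(x_i)\Big]_{i,k=1}^N\det\Big[Q_{k-1,N}(x_i)\Big]_{i,k=1}^N\prod_{i=1}^N\mu_N(\di x_i).
\end{equation}
Let $z_1,\ldots,z_N$ be the complex zeros, with multiplicity, of the average characteristic polynomial
\[
\chi_N(z)=\E\Big[\prod_{i=1}^N(z-x_i)\Big].
\]
We compare the random measure $\hat\mu^N=\frac1N\sum_i\delta_{x_i}$ with the deterministic measure $\nu_N=\frac1N\sum_i\delta_{z_i}$ through the quantities
\begin{equation}\label{Delta}
\Delta_{N,\ell}=\sum_{i=1}^Nx_i^\ell-\sum_{i=1}^Nz_i^\ell
=N\left(\int x^\ell\,\hat\mu^N(\di x)-\int x^\ell\,\nu_N(\di x)\right),\qquad \ell\in\N.
\end{equation}
These are real, because $\chi_N$ has real coefficients.

The main theorem of Hardy's paper \cite{H15} gives conditions under which $\Delta_{N,\ell}=o(N)$ almost surely. Its proof compares the particles and the zeros separately with the mean distribution $\E[\hat\mu^N]$. The purpose of this note is to show that a direct comparison is simpler. The zeros are the eigenvalues of a matrix, so centering at the zeros amounts to multiplying one determinant by another, and almost everything cancels in the product.

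\subsection{Assumptions and statement of the results}

A sequence of nonnegative numbers is called \emph{sub-power} if it is $o(N^\eta)$ for every $\eta>0$. Products of sub-power sequences are sub-power. We work under the hypotheses of \cite{H15}.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(a)] For every $N$, the two families extend to sequences $(P_{k,N})_{k\in\N}$ and $(Q_{k,N})_{k\in\N}$ in $L^2(\mu_N)$ with $\langle P_{k,N},Q_{m,N}\rangle=\delta_{km}$ for all $k,m\in\N$.
\item[(b)] There is a sub-power sequence of integers $q_N$ such that, for all $k\in\N$,
\[
xP_{k,N}\in\Span\big(P_{0,N},\ldots,P_{k+q_N,N}\big).
\]
\end{itemize}
\end{assumption}

Increasing $q_N$ if necessary, we take $q_N\geq1$. The \emph{recurrence matrix} $A=A^{(N)}$ is defined by
\[
A_{mk}=\langle xP_{k,N},Q_{m,N}\rangle,\qquad m,k\in\N.
\]
By Assumption \ref{ass},
\begin{equation}\label{band}
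xP_{k,N}=\sum_mA_{mk}P_{m,N},\qquad\text{and}\qquad A_{mk}=0\quad\text{if } m>k+q_N.
\end{equation}

The first assertion below is \cite[Theorem 1.2]{H15}, where the ensembles for different $N$ are taken independent. Here they may be coupled in any way.

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, and suppose that for some $\varepsilon>0$ the sequence
\begin{equation}\label{growth}
M_N=\max\Big\{\big|A^{(N)}_{mk}\big|:\ \big|\tfrac kN-1\big|\leq\varepsilon,\ \big|\tfrac mN-1\big|\leq\varepsilon\Big\}
\end{equation}
is sub-power. Then, for every $\ell\in\N$,
\[
\int x^\ell\,\hat\mu^N(\di x)-\int x^\ell\,\nu_N(\di x)\xrightarrow[N\to\infty]{}0\qquad\text{almost surely.}
\]
More precisely, this difference is almost surely $o(N^{-1+\delta})$ for every $\delta>0$.
\end{theorem}

\begin{remark}
The factor $N^\delta$ cannot be dropped. For independent GUE matrices, with $\mu_N(\di x)=e^{-Nx^2/2}\di x$, the variables $\Delta_{N,1}$ are independent standard Gaussians, so they form an almost surely unbounded sequence.
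\end{remark}

Theorem \ref{main} comes from an inequality at fixed $N$, which needs no growth condition. Throughout, $\|\cdot\|$ is the Euclidean operator norm, and ranges of indices are intersected with $\N$.

\begin{theorem}\label{moments}
Let Assumption \ref{ass} hold. Given integers $N,\ell,p\geq1$, set
\[
n=p\ell q_N,\qquad W=\big(A_{mk}\big)_{N-2n\leq m,k<N+n}.
\]
Then
\begin{equation}\label{ineq}
\big|\E\big[\Delta_{N,\ell}^p\big]\big|\leq\big(2n\|W\|^\ell\big)^p.
\end{equation}
\end{theorem}

The variance estimate \cite[Theorem 1.7]{H15}, which is an ingredient of the original proof, is now a by-product.

\begin{corollary}\label{var}
Under the assumptions of Theorem \ref{main}, the sequence
\[
N^2\,\mathbb V\mathrm{ar}\left[\int x^\ell\,\hat\mu^N(\di x)\right]
\]
is sub-power for every $\ell\in\N$. It is bounded if $(q_N)$ and $(M_N)$ are bounded.
\end{corollary}

Before the proofs, we describe the earlier work and what we borrow from it.

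\subsection{Orthogonal Polynomial Ensembles}

When $P_{k,N}=Q_{k,N}$ are the orthonormal polynomials of $\mu_N$, the matrix $A$ is the Jacobi matrix and $q_N=1$. For a measure supported in $[-R,R]$, Simon \cite[Section 2]{Si} proved that $|\E[\Delta_{N,\ell}]|\leq2\ell R^\ell$. Since $\|W\|\leq R$ in this setting, his bound is the case $p=1$ of \eqref{ineq}.

Simon observes that truncating a power of $A$, and taking that power of the truncation, give matrices which differ only in their last few columns. He uses this to bound a trace. We use the same observation in Step 2, inside a determinant.

\subsection{General Biorthogonal Ensembles}

For general ensembles $A$ is not symmetric, and the size of its entries is uncontrolled outside the window \eqref{growth}. Hardy \cite[Section 2]{H15} writes three quantities as traces: the mean of $\sum_i x_i^\ell$, its variance, and $\sum_i z_i^\ell$. This relies on the correlation functions of the process and on a Fredholm expansion. He then expands each trace over weighted lattice paths, and estimates the paths that survive in two separate differences. His survey \cite{H18} follows the same route when $q_N=1$. From that proof we keep one elementary fact: by \eqref{band}, an entry of a power of $A$ near the position $(N,N)$ involves only nearby entries of $A$. For Multiple Orthogonal Polynomial Ensembles, the comparison of $\E[\hat\mu^N]$ with $\nu_N$ is also studied by \'Swiderski and Van Assche \cite{SVA}.

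Breuer and Duits \cite{BD} wrote the moment generating function of a linear statistic as a determinant involving the exponential of a polynomial in $A$. They showed that the fluctuations about the mean depend only on entries near $(N,N)$. Lambert \cite{La} gave a lattice path version, and Duits, Fahs and Kozhan \cite{DFK} treated one-sided banded matrices such as \eqref{band}. These works study the determinant through the cumulants of the statistic.

We start from the same determinant, but multiply its matrix by the exponential that encodes the zeros. The product is block triangular up to the required order, which makes a cumulant expansion unnecessary. Shrinking a large determinant by such a multiplication is a familiar device for Toeplitz matrices, see \cite{BS,BW}. We have not seen it applied to the present problem.

\medskip

Section \ref{proofs} contains the proofs. They use only \eqref{law}, \eqref{band} and elementary linear algebra.

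\section{Proof of the main theorems}\label{proofs}

Fix $N,\ell,p\geq1$ and let $n=p\ell q_N$. We abbreviate $\Delta=\Delta_{N,\ell}$, $q=q_N$, $P_k=P_{k,N}$ and $Q_k=Q_{k,N}$. For an infinite matrix $B$, let $B_{[N]}=(B_{mk})_{0\leq m,k<N}$, and put
\[
T=A_{[N]}.
\]
The columns of $A$ have finite support, so its powers are well defined. All series in $t$ are formal, and their expectations are taken coefficient by coefficient.

\subsection{Step 1 : A determinantal representation}

\begin{lemma}\label{det}
We have $\E\big[e^{t\Delta}\big]=\det H(t)$, where $H(t)=e^{-tT^\ell}\big(e^{tA^\ell}\big)_{[N]}$.
\end{lemma}

\begin{proof}
For a polynomial $f$, iterating \eqref{band} gives $fP_k=\sum_mf(A)_{mk}P_m\in L^2(\mu_N)$. In particular, every polynomial in $x_1,\ldots,x_N$ is integrable under \eqref{law}. Expanding the two determinants in \eqref{law} over permutations $\sigma,\tau$ of $\{0,\ldots,N-1\}$ gives Andr\'eief's identity \cite{An},
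\begin{equation}\label{andreief}
\E\Big[\prod_{i=1}^Nf(x_i)\Big]
=\frac1{N!}\sum_{\sigma,\tau}\sgn(\sigma\tau)\prod_{i=0}^{N-1}\langle fP_{\sigma(i)},Q_{\tau(i)}\rangle
=\det\big(f(A)_{[N]}\big).
\end{equation}
The choice $f(x)=z-x$ shows that the $z_i$ are the eigenvalues of $T$, so that
\[
e^{-t\sum_iz_i^\ell}=\det e^{-tT^\ell}.
\]
We may also choose $f(x)=e^{tx^\ell}$ in \eqref{andreief}, since modulo any power of $t$ this is a polynomial. Thus
\[
\E\big[e^{t\sum_ix_i^\ell}\big]=\det\big(e^{tA^\ell}\big)_{[N]}.
\]
The lemma is the product of the last two identities.
\end{proof}

\subsection{Step 2 : Reduction to a corner}

The \emph{corner} of an $N\times N$ matrix is its submatrix with indices $N-n\leq m,k<N$. Let $C(t)$ be the corner of $H(t)$.

\begin{lemma}\label{corner}
We have $\det H(t)\equiv\det C(t)$ modulo $t^{p+1}$.
\end{lemma}

\begin{proof}
Let $e_k$ be a coordinate vector with $k<N-n$. For all $j\leq p\ell$, the vector $A^je_k$ is supported on indices at most $k+jq<N$, by \eqref{band}. Truncation therefore has no effect, and $(A^j)_{[N]}e_k=T^je_k$. Modulo $t^{p+1}$, this gives $H(t)e_k\equiv e^{-tT^\ell}e^{tT^\ell}e_k=e_k$. Hence
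\[
H(t)\equiv\begin{pmatrix}I&*\\0&C(t)\end{pmatrix}.\qedhere
\]
\end{proof}

\subsection{Step 3 : Upper bounds and conclusions}

\begin{proof}[Proof of Theorem \ref{moments}]
Let $d=a+b\leq p\ell$ with $a,b\in\N$. An entry $(m,k)$ of the corner of $T^a(A^b)_{[N]}$ is the sum of the products $A_{k_dk_{d-1}}\cdots A_{k_1k_0}$ with $k_0=k$, $k_d=m$ and $k_b,\ldots,k_d<N$. In a nonzero product, each index exceeds the previous one by at most $q$, so
\[
N-2n\leq m-dq\leq k_i\leq k+dq<N+n\qquad\text{for all } i.
\]
This corner is thus a submatrix of $(W\Pi)^aW^b$, where $\Pi$ is the coordinate projection onto the indices less than $N$. Its norm is at most $\|W\|^{a+b}$. Applying the Leibniz rule to the product defining $H(t)$, we get
\begin{equation}\label{der}
\big\|C^{(r)}(0)\big\|\leq\sum_{j=0}^r\binom rj\|W\|^{\ell r}=\big(2\|W\|^\ell\big)^r,\qquad 0\leq r\leq p.
\end{equation}

By Lemmas \ref{det} and \ref{corner}, $\E[\Delta^p]$ is the $p$-th derivative of $\det C(t)$ at $t=0$. This derivative is a sum of at most $n^p$ determinants, one for each way of assigning the $p$ differentiations to the columns of $C$. By \eqref{der}, a column differentiated $r$ times has Euclidean length at most $(2\|W\|^\ell)^r$. A determinant is at most the product of the lengths of its columns in absolute value (Hadamard's inequality). So each term is bounded by $(2\|W\|^\ell)^p$, and \eqref{ineq} follows.
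\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\Delta_{N,0}=0$, assume $\ell\geq1$. Given $\delta>0$, fix an even $p$ with $p\delta>1$. For $N$ large we have $2n\leq\varepsilon N$. The matrix $W$ then has size at most $3n$ and entries bounded by $M_N$, so that
\begin{equation}\label{norm}
\|W\|\leq3nM_N.
\end{equation}
By \eqref{ineq}, the sequence $\E[\Delta_{N,\ell}^p]$ is sub-power. Therefore
\[
\E\sum_{N\geq1}\big(N^{-\delta}\Delta_{N,\ell}\big)^p<\infty,
\]
and $N^{-\delta}\Delta_{N,\ell}\to0$ almost surely. By \eqref{Delta}, this is the second assertion. The first is the case $\delta=1$, for which $p=2$ suffices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{var}]
The zeros are deterministic, so the sequence in question equals $\mathbb V\mathrm{ar}[\Delta_{N,\ell}]\leq\E[\Delta_{N,\ell}^2]$. Now use \eqref{ineq} and \eqref{norm} with $p=2$.
\end{proof}

\end{document}
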